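# On deformations of the chiral subalgebras of Diff(S²) and of vector fields along foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all formal deformations of the Lie algebra of polynomial vector fields tangent to a regular foliation of a smooth affine variety, with no assumption of symmetry, continuity or locality. Each consists of the divergence-free sections of a Lie algebroid whose rank exceeds that of the foliation by one. For the chiral subalgebras of $\mathfrak{vect}(S^2)$, we prove the rigidity under rotation-covariant deformations that had been proposed from low-spin computations, and we show that it fails once covariance is dropped. The second cohomology is the spin one representation, and every formal deformation is induced from an explicit three-parameter family of brackets.

## 1 Introduction

Vector fields on the two-sphere appear as symmetries of light-cone membranes [2] and as superrotations at null infinity [3]. The area-preserving ones admit the deformation $hs[\lambda]$ [4], which underlies the matrix regularization of the membrane. It is natural to ask which other algebras of vector fields on the sphere can be deformed.

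Enríquez Rojo, Procházka and Sachs [1] studied this question for $\mathfrak{vect}(S^2)$ and its chiral subalgebras $A^\pm$. They made a rotation-covariant ansatz and solved the Jacobi identities by computer up to total spin seven. On this evidence they proposed that none of these algebras has covariant linear deformations.

For the algebra of all vector fields, rigidity is expected from Gelfand–Fuks theory. Continuous cohomology is treated in [5, 6], differential cochains on affine varieties in [7], and arbitrary cochains of the Witt algebra in [8]. The chiral algebras are different, because they consist of the vector fields tangent to a foliation. For smooth foliations, Kanie [9] computed the derivations of such algebras, and Lichnerowicz [10] studied derivations and infinitesimal deformations. Skryabin [11] treated first cohomology in a general algebraic setting. Deformations of the foliation itself, or of its Lie algebroid, are governed by the cohomology $H^1(F,N)$ of Heitsch [12, 13]. The closest computation known to us is that of Zusmanovich [14], for current algebras over the Witt algebra in characteristic $p$. There, derivations of the coefficient ring contribute to the second cohomology.

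Let $\mathfrak g$ be the algebra of vector fields tangent to a regular foliation $F$ of a smooth complex affine variety, and let $N$ be the normal bundle. Our results are the following.

1. For arbitrary cochains and any positive rank of $F$, there is an exact sequence
$$0\to H^1(F,N)\to H^2(\mathfrak g,\mathfrak g)\to H^0(F,N)\to H^2(F,N).\tag{1.1}$$
Thus the Lie algebra can have more deformations than the foliation.

2. Every formal deformation of $\mathfrak g$, to all orders, consists of the divergence-free sections of a deformed Atiyah algebroid.

3. The chiral algebras are not rigid. The space $H^2(A^\pm,A^\pm)$ is three-dimensional, and every formal deformation is induced from
$$[X,Y]_\nu=[X,Y]+(\operatorname{div}X)\,[\nu,Y]-(\operatorname{div}Y)\,[\nu,X],\qquad \nu\in so(3,\mathbb C).\tag{1.2}$$
No member with $\nu\neq0$ is isomorphic to $A^\pm$. The covariant rigidity proposed in [1] holds for all spins and to all orders.

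Section 2 constructs the family (1.2). Section 3 develops the general theory, and section 4 applies it to the sphere and the torus. Section 5 contains a summary and open questions.

## 2 Vector fields on $S^2$

### 2.1 Description of the classical algebra

As in [1], the generators are built from spherical harmonics, and we take finite complex linear combinations. The $Y^\ell_m$ span the ring of polynomial functions on the quadric
$$M=\{x_1^2+x_2^2+x_3^2=1\}\subset\mathbb C^3,$$
and $\mathfrak{vect}(S^2)$ is the algebra of polynomial vector fields on $M$. The stereographic coordinates $z,\bar z$ are independent on $M$. They identify it with $\mathbb P^1\times\mathbb P^1$ minus the curve $1+z\bar z=0$.

The chiral algebra $A^+$ is spanned by
$$A^\ell_m=-\sqrt{\pi/3}\,(1+z\bar z)^2(\partial_{\bar z}Y^\ell_m)\,\partial_z,\qquad \ell\ge1 .$$
It consists of all polynomial vector fields tangent to the lines $\bar z=\text{const}$. Indeed, these fields are the sections of a homogeneous line bundle of spin weight one, so they contain each spin $\ell\geq1$ exactly once. Parity exchanges $A^+$ and $A^-$, and we only discuss $A^+$.

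We write $\operatorname{div}$ for the divergence with respect to the round area form. The complexified rotations $\nu\in so(3,\mathbb C)$ preserve this form and normalize $A^+$.

### 2.2 Linear deformations of the chiral subalgebra

Fix a rotation $\nu$. Write $X'=[\nu,X]$ for vector fields and $f'=\nu(f)$ for functions. For $X,Y,Z\in A^+$, let $a,b,c$ be their divergences, so that $\operatorname{div}X'=a'$. The new term in (1.2) is
$$\gamma_\nu(X,Y)=aY'-bX'\in A^+ .$$

The part of the Jacobi identity that is linear in $\nu$ says that $\gamma_\nu$ is a cocycle. This holds because $\gamma_\nu$ is the coboundary of the $\mathfrak{vect}(S^2)$-valued cochain $X\mapsto a\nu$:
$$[X,b\nu]-[Y,a\nu]-(Xb-Ya)\nu=aY'-bX'.\tag{2.1}$$

For the quadratic part we compute
$$\gamma_\nu(\gamma_\nu(X,Y),Z)=\big(ab'-ba'+Y'(a)-X'(b)\big)Z'-c\,\big(a'Y'-b'X'+aY''-bX''\big).$$
In the cyclic sum, all terms containing $a',b',c'$ or a double prime cancel. What remains is the cyclic sum of $Y'(a)Z'-Z'(a)Y'$. Each such expression is zero, since $Y'$ and $Z'$ are both multiples of $\partial_z$. Hence (1.2) is a Lie bracket for every $\nu$.

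For example, take $\nu=tL_3$, where $[L_3,A^\ell_m]=mA^\ell_m$. Using $\operatorname{div}A^\ell_m=\sqrt{\pi/3}\,\ell(\ell+1)Y^\ell_m$, we get
$$[A^\ell_m,A^{\ell'}_{m'}]_\nu=[A^\ell_m,A^{\ell'}_{m'}]+t\sqrt{\pi/3}\,\Big(m'\ell(\ell+1)\,Y^\ell_mA^{\ell'}_{m'}-m\,\ell'(\ell'+1)\,Y^{\ell'}_{m'}A^\ell_m\Big).$$
The right-hand side is a finite linear combination of generators. The deformation is therefore linear in the sense of [1].

To see that it changes the algebra, consider the standard Lie polynomial
$$s_k(X_1,\dots,X_k)\,Y=\sum_{\tau\in S_k}\operatorname{sgn}(\tau)\operatorname{ad}X_{\tau(1)}\cdots\operatorname{ad}X_{\tau(k)}\,Y .$$
The classical identity $s_4=0$ holds in $A^+$. Each term contains four derivatives $\partial_z$, whereas alternating four functions requires at least $0+1+2+3=6$.

Now let $\nu\ne0$ and choose a point where $\nu$ is transverse to the lines. Near it, let $w$ be a function of $\bar z$ with $\nu(w)=1$, and let $u$ be a Hamiltonian for $\nu$. We can fix the sign of $u$ so that $\nu=\partial_w$ and the area form is $du\wedge dw$. Then
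$$[f\partial_u,g\partial_u]_\nu=(fg_u-gf_u+f_ug_w-g_uf_w)\,\partial_u .$$
This is a Jacobi bracket in the sense of Kirillov [15]. Setting $f=e^w\phi$, $g=e^w\psi$ and $q=1-e^{-w}$ turns it into the Poisson bracket $\phi_u\psi_q-\psi_u\phi_q$, in which
$$s_4(u,\;q,\;u^2/2,\;q^2/2)=2\,\partial_u\partial_q\neq0 .$$
The value of $s_4$ at a point depends on finite jets only, and every such jet is attained in $A^+$. So $s_4$ does not vanish for the deformed bracket. We have shown:

**The chiral subalgebras are not rigid.** *For every $\nu\in so(3,\mathbb C)$, formula (1.2) is a Lie bracket on $A^\pm$. If $\nu\ne0$, the resulting algebra is not isomorphic to $A^\pm$.*

## 3 Vector fields along a foliation

### 3.1 Description of the algebra

Let $M$ now be any smooth connected complex affine variety, with ring of functions $R$ and algebra of vector fields $\mathfrak v$. Let $F\subset TM$ be an algebraic involutive subbundle of rank $r\geq1$. We write $\mathfrak g$ for its sections and put $N=\mathfrak v/\mathfrak g$.

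Cochains of $\mathfrak g$ are arbitrary alternating $\mathbb C$-multilinear maps. A formal deformation is a Lie bracket $\mu=[\ ,\ ]+t\mu_1+t^2\mu_2+\cdots$ on $\mathfrak g[[t]]$, with each $\mu_k$ such a cochain. Equivalences are $\mathbb C[[t]]$-linear isomorphisms that reduce to the identity at $t=0$.

Let $\mathcal D$ be the Lie algebroid of differential operators of order at most one on the line bundle $\Lambda^rF$. Its symbol map $\sigma:\mathcal D\to\mathfrak v$ is onto, with kernel $R$. The Atiyah algebroid of $\Lambda^rF$ along the leaves is
$$\mathcal E_0=\sigma^{-1}(\mathfrak g).$$
It has rank $r+1$, and $\mathcal D/\mathcal E_0=N$. The Lie derivative gives a Lie algebra embedding $j_0:\mathfrak g\to\mathcal E_0$, with
$$\sigma j_0=\mathrm{id},\qquad j_0(fX)=f\,j_0X-X(f).\tag{3.1}$$

Both $F$ and $\mathcal E_0$ act on $N$ by the bracket. We write $H^p(F,N)$ and $H^p(\mathcal E_0,N)$ for the cohomology of their $R$-multilinear cochains. Inserting the central element $1\in\mathcal E_0$ gives an exact sequence of complexes
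$$0\to C^p(F,N)\to C^p(\mathcal E_0,N)\to C^{p-1}(F,N)\to0.$$
It follows that $H^0(\mathcal E_0,N)=H^0(F,N)$ and that
$$0\to H^1(F,N)\to H^1(\mathcal E_0,N)\to H^0(F,N)\to H^2(F,N)\tag{3.2}$$
is exact. Up to sign, the last map is multiplication by the leafwise curvature class of $\Lambda^rF$.

Our main tool is the composite
$$\kappa:\ H^p(\mathcal E_0,N)\xrightarrow{\ j_0^*\ }H^p(\mathfrak g,N)\longrightarrow H^{p+1}(\mathfrak g,\mathfrak g).$$
The second arrow is the connecting map of $0\to\mathfrak g\to\mathfrak v\to N\to0$. The next three subsections show that $\kappa$ is bijective for $p\le1$ and injective for $p=2$.

### 3.2 Locality of cocycles

As in [7], we treat the point at which a cochain is evaluated as a parameter. Let $J=R\otimes_{\mathbb C}\mathfrak g$, whose elements are families of fields $X_x\in\mathfrak g$ indexed by $x\in M$. It is an $R$-module through the first factor, and we give it the $R$-bilinear bracket $[a\otimes X,b\otimes Y]=ab\otimes[X,Y]$.

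Let $I\subset R\otimes R$ be the ideal of the diagonal, and put
$$J_n=I^nJ,\qquad K=J_1 .$$
Thus $J_n$ consists of the families in which $X_x$ vanishes to order $n$ at $x$. The quotients $J/J_n$ are jet bundles, so they are projective over $R$. We have $[J_m,J_n]\subset J_{m+n-1}$.

The algebra $K$ acts $R$-linearly on $J/K=\mathfrak g$, and $J_2$ acts trivially. Explicitly, $\xi=\sum a_i\otimes X_i\in K$ acts by
$$\xi\cdot Y=\sum a_i[X_i,Y]=\sum Y(a_i)X_i .\tag{3.3}$$
There are no nonzero invariants, since $\xi=f\otimes Y-1\otimes fY$ gives $\xi\cdot Y=Y(f)Y$.

In the rest of this subsection, cochains and tensor products are over $R$. Call a cochain of $K$ *finite* if it factors through some $K/J_n$. We will show that finite cochains compute $H^q_R(K,\mathfrak g)$ for $q\le2$. The use of finite differences to bound the order of a cocycle is in the spirit of [11].

For $f\in R$ acting through the second factor, the Leibniz rule gives
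$$[\xi,f\eta]-[f\xi,\eta]=P_f(\xi,\eta):=\xi(f)\eta+\eta(f)\xi .\tag{3.4}$$
The map $P_f$ is bilinear over $R\otimes R$. The fields $P_f(X,X)=2X(f)X$ span every fibre of $F$, so they generate $\mathfrak g$. Hence, as $f$ varies, the values of $P_f$ on $J_m\times J_n$ span $J_{m+n}$. In particular,
$$[J_n,J_n]\supset J_{2n}.\tag{3.5}$$

For a 1-cochain $\varphi$ we have $d\varphi(\xi,\eta)=-\varphi([\xi,\eta])$ on $J_2$. By (3.5), $\varphi$ is finite whenever $d\varphi$ is. This settles degree one, as well as injectivity in degree two. It remains to make an arbitrary 2-cocycle $c$ finite.

The module $J^{\otimes k}$ is finitely generated over the functions of $k+1$ points $x_0,\dots,x_k$, where $x_0$ is the parameter. Let $\Delta_{ij}$ be the ideal of the locus $x_i=x_j$. Since $J_n$ is an $R$-direct summand of $J$, we may identify $J_m\otimes J_n$ with $\Delta_{01}^m\Delta_{02}^nJ^{\otimes2}$, and likewise for three factors.

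Let $\mathsf b:J^{\otimes2}\to J$ be the bracket. By (3.4), it annihilates $\Delta_{12}^2J^{\otimes2}$. Define
$$\partial(\xi\otimes\eta\otimes\zeta)=[\xi,\eta]\otimes\zeta+[\eta,\zeta]\otimes\xi+[\zeta,\xi]\otimes\eta .$$
Because $J_2$ acts trivially, the cocycle condition gives
$$c\circ\partial=0\ \text{ on }J_2^{\otimes3},\qquad\quad c(\partial(\xi\otimes\omega))=\xi\cdot c(\omega)\ \text{ for }\xi\in K,\ \omega\in J_2^{\otimes2}.\tag{3.6}$$

*Step 1: $c$ vanishes to high order along the diagonal.* Take $\xi,\eta,\zeta\in J_2$ and $h\in\Delta_{13}^2\Delta_{23}^2$. Apply $\partial$ to
$$(f(x_2)-f(x_1))\,h\cdot\xi\otimes\eta\otimes\zeta .$$
The factor $h$ kills the second and third terms of $\partial$. The first term is $\bar h\cdot P_f(\xi,\eta)\otimes\zeta$, where $\bar h(x_0,x_1,x_2)=h(x_0,x_1,x_1,x_2)$. These elements span $\Delta_{12}^4(J_4\otimes J_2)$.

Put $S=J_4\otimes J_4$. By (3.6), $c$ vanishes on $\Delta_{12}^4S$. The Artin–Rees lemma gives an integer $p$ with $S\cap\Delta_{12}^pJ^{\otimes2}\subset\Delta_{12}^4S$. Therefore
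$$c\big(S\cap\Delta_{12}^pJ^{\otimes2}\big)=0 .\tag{3.7}$$

*Step 2: $c$ vanishes on cycles of high order.* Let $\Delta=\Delta_{12}+\Delta_{23}$. Each term of $\partial$ is a first-order differential operator followed by restriction to a diagonal, so
$$\partial(\Delta^{p+1}J^{\otimes3})\subset\Delta_{12}^pJ^{\otimes2}.$$
From $\Delta_{02}\subset\Delta_{01}+\Delta$ we get $\Delta_{02}^{p+4}\subset\Delta_{01}^4+\Delta^{p+1}$. With $n=p+8$, this implies
$$J\otimes J_n\otimes J_n\subset J_4^{\otimes3}+\Delta^{p+1}J^{\otimes3}.$$

Now let $\omega\in J_n\otimes J_n$ satisfy $\mathsf b(\omega)=0$, and let $\xi\in K$. Decompose $\xi\otimes\omega=\tau_1+\tau_2$ according to the last inclusion. Since $\mathsf b(\omega)=0$, the element $\partial(\xi\otimes\omega)$ lies in $J_n\otimes J_n\subset S$. The element $\partial\tau_1$ also lies in $S$. Hence
$$\partial\tau_2\in S\cap\Delta_{12}^pJ^{\otimes2},$$
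and $c(\partial\tau_2)=0$ by (3.7). By (3.6), $c(\partial\tau_1)=0$, and so $\xi\cdot c(\omega)=0$. This holds for every $\xi\in K$. As $K$ has no nonzero invariants, $c(\omega)=0$.

*Step 3: subtracting a coboundary.* By step 2, the rule $\varphi(\mathsf b(\omega))=c(\omega)$ defines an $R$-linear map on $[J_n,J_n]$. Restrict it to $J_{2n}$, using (3.5). Then extend it to $K$, using that $K/J_{2n}$ is projective.

For $\xi\in K$ and $\eta=\mathsf b(\omega)\in J_{2n}$, the second equation in (3.6) and the Jacobi identity give
$$\xi\cdot\varphi(\eta)=\varphi([\xi,\eta])-c(\xi,\eta).$$
This says that $c+d\varphi$ vanishes on $K\times J_{2n}$. We conclude:

**Cocycles are local.** *For $q\le2$, the natural map $\varinjlim_nH^q_R(K/J_n,\mathfrak g)\to H^q_R(K,\mathfrak g)$ is an isomorphism.*

### 3.3 Cohomology at a point

Fix $x\in M$ and choose formal Frobenius coordinates $(u_1,\dots,u_r,w_1,\dots,w_s)$, in which $F$ is spanned by the $\partial_{u_i}$. The fibre of $K/J_n$ at $x$ is $\mathfrak k/\mathfrak k_n$. Here $\mathfrak k$ consists of the polynomial fields $\sum f_i(u,w)\partial_{u_i}$ vanishing at the origin, and $\mathfrak k_n$ of those vanishing to order $n$. Put $V=F_x$ and $U=N_x$. We compute the cohomology of finite cochains of $\mathfrak k$ with values in $V$.

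We have $\mathfrak k=gl_r\ltimes\mathfrak n$, where $gl_r$ is spanned by the $u_i\partial_{u_j}$ and $\mathfrak n$ is the kernel of the action on $V$. The algebra $gl_r$ acts semisimply on the cochains of each $\mathfrak k/\mathfrak k_n$. In the limit, the Hochschild–Serre spectral sequence [16] therefore has
$$E_2^{pq}=H^p(gl_r)\otimes H^q(\mathfrak n,V)^{gl_r}.\tag{3.8}$$

Let $\mathfrak m\subset\mathbb C[w]$ be the ideal of polynomials without constant term. Under the Euler field $E=\sum u_i\partial_{u_i}$, the module $V$ has weight $-1$. The weights of $\mathfrak n$ are at least $-1$. Its weight $-1$ part is $\mathfrak m\otimes V$, and its weight $0$ part is $\mathfrak m\otimes gl_r$. We write $[v,L]=Lv$ for a constant field $v$ and a linear field $L$. Below, $a,b,c\in\mathfrak m$.

In degree zero there are no invariants.

In degree one, an invariant cochain has the form $\varphi(av)=\phi(a)v$ and vanishes on the other weights. Its differential is
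$$d\varphi(av,bL)=-\phi(ab)Lv .\tag{3.9}$$
So the cocycles form $(\mathfrak m/\mathfrak m^2)^*=U$.

In degree two, an invariant cochain pairs weight $-1$ with weight $0$, and has the form
$$\beta(av,bL)=\beta_1(a,b)\,Lv+\beta_2(a,b)\,(\operatorname{tr}L)\,v .$$
For $r=1$ we set $\beta_2=0$. Suppose that $\beta$ is closed. Evaluating $d\beta$ on $(av,bv',Q)$, with $Q$ quadratic in $u$, gives
$$\beta(av,\,b[v',Q])=\beta(bv',\,a[v,Q]).$$
For $r\ge2$, the choice $Q=u_2^2\partial_{u_2}$, $v=\partial_{u_1}$, $v'=\partial_{u_2}$ gives $\beta_2=0$. The choice $Q=u_1^2\partial_{u_1}$, $v=v'=\partial_{u_1}$ then shows that $\beta_1$ is symmetric. Evaluating $d\beta$ on $(av,bE,cE)$ gives $\beta_1(ab,c)=\beta_1(ac,b)$.

We can thus exchange the arguments of $\beta_1$, and move factors between them as long as both stay in $\mathfrak m$. These moves connect any two factorizations of a monomial into two nonconstant monomials. Hence $\beta_1(a,b)=-\phi(ab)$ for some linear form $\phi$. It vanishes on a power of $\mathfrak m$, because $\beta$ is finite. By (3.9), $\beta$ is exact.

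The rows $q=0,1,2$ of (3.8) are therefore $0$, $H^\bullet(gl_r)\otimes U$ and $0$. Since $H^1(gl_r)$ is spanned by the trace,
$$H^0(\mathfrak k,V)=0,\qquad H^1(\mathfrak k,V)=U,\qquad H^2(\mathfrak k,V)=\operatorname{tr}\wedge\,U .\tag{3.10}$$

We now let $x$ vary. Choose an $R$-linear section $\nu\mapsto\tilde\nu$ of $\mathfrak v\to N$. Formula (3.3) also defines an action of $K$ on $\mathfrak v$, with values in $\mathfrak g$. So we have cocycles
$$\varepsilon_\nu(\xi)=\xi\cdot\tilde\nu,\qquad \operatorname{tr}\wedge\,\varepsilon_\nu,$$
where $\operatorname{tr}\xi\in R$ is the trace of the action of $\xi$ on $\mathfrak g$. They factor through $K/J_2$, and on each fibre they represent the classes (3.10).

The cochains of $K/J_n$ form a complex of vector bundles. Its fibres are all isomorphic, compatibly with $n$. The differentials thus have constant rank, and the cohomology is a vector bundle $\mathcal H^q_n$ with fibre $H^q(\mathfrak k/\mathfrak k_n,V)$. For $q=1,2$ and $n\geq2$, the cocycles above embed $N$ in $\mathcal H^q_n$ as a subbundle.

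The fibres are finite-dimensional. By (3.10), there is therefore an $n'\ge n$, independent of $x$, such that $\mathcal H^q_n\to\mathcal H^q_{n'}/N$ vanishes on every fibre. This bundle map is then zero, so $\varinjlim\mathcal H^q_n=N$. Together with section 3.2, this proves:

**Cohomology of the isotropy algebra.** *We have $H^0_R(K,\mathfrak g)=0$. The maps $\nu\mapsto\varepsilon_\nu$ and $\nu\mapsto\operatorname{tr}\wedge\,\varepsilon_\nu$ are isomorphisms from $N$ onto $H^1_R(K,\mathfrak g)$ and $H^2_R(K,\mathfrak g)$.*

### 3.4 Infinitesimal deformations

Give $J$ the bracket of the action algebroid,
$$[a\otimes X,b\otimes Y]=ab\otimes[X,Y]+aX(b)\otimes Y-bY(a)\otimes X .$$
Its anchor $a\otimes X\mapsto aX$ has image $\mathfrak g$ and kernel $K$. On $K$, this bracket agrees with the previous one. Extension by $R$-linearity identifies the complex $C^\bullet(\mathfrak g,W)$ with $C_R^\bullet(J,W)$, for $W=\mathfrak g,\mathfrak v,N$ [7].

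The map $\rho(a\otimes X)=a\,j_0X$ is a morphism of Lie algebroids $J\to\mathcal E_0$. By (3.1), it restricts to $\operatorname{tr}:K\to R$. On cochains, $\kappa$ is induced by
$$\alpha\mapsto d(\widetilde{\rho^*\alpha})-\widetilde{\rho^*d\alpha}=e\wedge\rho^*\alpha,\qquad e(\xi)\nu=\xi\cdot\tilde\nu-\widetilde{\xi\cdot\nu}.$$
This map anticommutes with $d$. For $\xi\in K$, we have $e(\xi)\nu=\varepsilon_\nu(\xi)$.

We filter both complexes as in [16]. A cochain of degree $m$ has filtration at least $p$ if it vanishes whenever more than $m-p$ of its arguments lie in the kernel of the anchor. These kernels are $R\subset\mathcal E_0$ and $K\subset J$. The filtrations are finite, and the map above preserves them.

Both anchors split over $R$. On the $p$-th graded piece, our map is therefore, up to sign, the tensor product of the projective module $\Lambda^pF^*$ with
$$C^{q}_R(R,N)\longrightarrow C^{q+1}_R(K,\mathfrak g).\tag{3.11}$$
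The source of (3.11) has zero differential. It equals $N$ for $q=0,1$ and vanishes otherwise. In these two degrees, the map sends $\nu$ to $\varepsilon_\nu$ and to $\pm\operatorname{tr}\wedge\,\varepsilon_\nu$.

By section 3.3, the cone of (3.11), graded as its target, has no cohomology in degrees at most two. The same then holds for each graded piece of the total cone, and hence for the total cone. Its long exact sequence gives our first general result.

**Infinitesimal deformations along a foliation.** *For arbitrary cochains, $\kappa$ gives isomorphisms*
$$H^1(\mathfrak g,\mathfrak g)\cong H^0(F,N),\qquad H^2(\mathfrak g,\mathfrak g)\cong H^1(\mathcal E_0,N),$$
*and an injection $H^2(\mathcal E_0,N)\hookrightarrow H^3(\mathfrak g,\mathfrak g)$. In particular, (3.2) gives the exact sequence (1.1).*

### 3.5 Formal deformations

Identify $N$ with an $R$-linear complement of $\mathcal E_0$ in $\mathcal D$. A *geometric deformation* is a pair $(\mathcal E,\Omega)$ satisfying two conditions:

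1. $\mathcal E\subset\mathcal D[[t]]$ is the graph of an $R[[t]]$-linear map $\theta:\mathcal E_0[[t]]\to tN[[t]]$, and is closed under commutators.
2. $\Omega:\Lambda^{r+1}\mathcal E\to(\Lambda^r\mathfrak g)[[t]]$ is an $R[[t]]$-linear isomorphism that reduces at $t=0$ to $1\wedge D_1\wedge\dots\wedge D_r\mapsto\sigma D_1\wedge\dots\wedge\sigma D_r$.

The same definition makes sense modulo $t^k$. Since the modules are projective, $\Omega$ can always be lifted from one order to the next.

An element $D\in\mathcal E$ acts on $(\Lambda^r\mathfrak g)[[t]]$ in two ways. It acts as a differential operator, and it acts through $\Omega$ by the Lie derivative on $\Lambda^{r+1}\mathcal E$. Both actions are representations with symbol $\sigma D$. Their difference is therefore a function $\operatorname{Div}D\in R[[t]]$, and
$$\operatorname{Div}[D,D']=\sigma D(\operatorname{Div}D')-\sigma D'(\operatorname{Div}D).$$
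At $t=0$ we have $\operatorname{Div}(j_0X+f)=f$, so $\operatorname{Div}$ is split surjective. Its kernel
$$\mathfrak g(\mathcal E,\Omega)=\{D\in\mathcal E:\operatorname{Div}D=0\}$$
is thus a formal deformation of $j_0\mathfrak g\cong\mathfrak g$. Forming this kernel commutes with reduction modulo $t^k$.

We show that every formal deformation $\mu$ arises in this way. Suppose that, modulo $t^k$, we have a pair $(\mathcal E,\Omega)$ and an isomorphism $j$ from $\mu$ to $\mathfrak g(\mathcal E,\Omega)$ that lifts $j_0$. This is true for $k=1$. We lift these data modulo $t^{k+1}$ in two steps.

*Step 1: lifting the algebroid.* Lift $\theta$ arbitrarily and let $\mathcal E'$ be its graph. The commutator of two sections of $\mathcal E'$, taken modulo $\mathcal E'$, is $R$-bilinear and divisible by $t^k$. It therefore equals $t^ko$ for some $o\in C^2(\mathcal E_0,N)$. The Jacobi identity gives $do=0$. Replacing $\theta$ by $\theta+t^k\alpha$ replaces $o$ by $o+d\alpha$.

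Lift $j$ to a $\mathbb C[t]$-linear map $j'$ with values in $\mathcal E'$, and define $\beta$ by
$$[j'X,j'Y]-j'\mu(X,Y)=t^k\beta(X,Y).\tag{3.12}$$
The Jacobi identities of $\mu$ and $\mathcal D$ show that $\beta$ is a cocycle in $C^2(\mathfrak g,\mathcal D)$. Its image in $N$ is $j_0^*o$. Thus $j_0^*o$ lifts to the $\mathfrak v$-valued cocycle $\sigma\beta$, which means that $\kappa[o]=0$. By section 3.4, $[o]=0$. We may therefore choose $\mathcal E'$ closed under commutators.

*Step 2: matching the bracket.* Lift $\Omega$ to $\Omega'$, and now choose $j'$ with values in $\mathfrak g(\mathcal E',\Omega')$. Then $\beta$ in (3.12) takes values in $j_0\mathfrak g$, so $\sigma\beta$ is a cocycle in $C^2(\mathfrak g,\mathfrak g)$. By section 3.4, there is a cocycle $\alpha\in C^1(\mathcal E_0,N)$ with $\kappa[\alpha]=-[\sigma\beta]$.

Replace $\theta$ by $\theta+t^k\alpha$. The new graph $\mathcal E''$ is still closed under commutators. Choose a lift $\Omega''$ of $\Omega$, and a lift $j''$ of $j$ with values in $\mathfrak g(\mathcal E'',\Omega'')$. Then $j''=j'+t^k\psi$, where $\psi\equiv j_0^*\alpha$ modulo $\mathcal E_0$.

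The new defect is $\beta''=\beta+d\psi$, and $d(\sigma\psi)$ represents $\kappa[\alpha]$. Hence $\sigma\beta''=d\varphi$ for some $\varphi\in C^1(\mathfrak g,\mathfrak g)$. Since $\beta''$ takes values in $j_0\mathfrak g$, the map $j''\circ(1-t^k\varphi)$ has zero defect. It is the required isomorphism modulo $t^{k+1}$.

Passing to the limit in $k$, we obtain our second general result.

**All deformations are divergence-free algebras.** *Every formal deformation of $\mathfrak g$ is equivalent to $\mathfrak g(\mathcal E,\Omega)$ for some geometric deformation $(\mathcal E,\Omega)$.*

## 4 Deformations on the sphere and the torus

### 4.1 The chiral subalgebras

For $\mathfrak g=A^+$, the leaves are the fibres of the map $\pi=\bar z:M\to\mathbb P^1$. This is a locally trivial bundle of affine lines, and its normal bundle is $\pi^*T_{\mathbb P^1}$. Differentiation along an affine line is surjective on polynomials, with the constants as kernel. We thus have an exact sequence of sheaves
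$$0\to T_{\mathbb P^1}\to\pi_*N\to\pi_*(F^*\otimes N)\to0 .$$
The last two sheaves have no higher cohomology, because $M$ and $\pi$ are affine. Therefore
$$H^0(F,N)=H^0(\mathbb P^1,T_{\mathbb P^1})\cong so(3,\mathbb C),\qquad H^1(F,N)=H^1(\mathbb P^1,T_{\mathbb P^1})=0 .$$
The first identification sends a rotation $\nu$ to its class $\bar\nu\in N$. Also $H^2(F,N)=0$, since $r=1$. By (1.1), $H^2(A^+,A^+)$ is three-dimensional.

To find representatives, define $\chi(j_0X+f)=\operatorname{div}X-f$ on $\mathcal E_0$. It is a cocycle, and it is $R$-linear by (3.1). The cocycle $\chi\bar\nu\in C^1(\mathcal E_0,N)$ maps to $-\bar\nu$ in (3.2). By (2.1), $\kappa[\chi\bar\nu]=[\gamma_\nu]$. So $\nu\mapsto[\gamma_\nu]$ is an isomorphism onto $H^2(A^+,A^+)$, and it commutes with rotations.

The Jacobi identity of (1.2) is polynomial in $\nu$, so it also holds for power series $\nu(t)$. Suppose that a formal deformation $\mu$ agrees with $[\ ,\ ]_{\nu(t)}$ modulo $t^k$. Their difference at order $t^k$ is a cocycle, so it equals $\gamma_{\nu_k}+d\varphi$ for some $\nu_k$ and $\varphi$. Add $t^k\nu_k$ to $\nu(t)$ and transform $\mu$ by $1-t^k\varphi$. The two brackets now agree modulo $t^{k+1}$, and induction gives:

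**Classification of chiral deformations.** *The space $H^2(A^\pm,A^\pm)$ is the spin one representation, with representatives $\gamma_\nu$. Every formal deformation of $A^\pm$ is equivalent to (1.2) for some $\nu\in t\,so(3,\mathbb C)[[t]]$.*

Suppose next that $\mu$ is covariant, so that each $\mu_k$ commutes with rotations, as in the ansatz of [1]. Its first nonzero correction $\mu_k$ defines an invariant vector in the spin one representation. This vector is zero, so $\mu_k=d\varphi$.

We can average $\varphi$ over $SO(3)$, because for each $X$ the vectors $g^{-1}\varphi(gX)$ lie in a finite-dimensional space. By Schur's lemma, the averaged $\varphi$ is a scalar on each spin. Removing it preserves covariance, and we can iterate. This proves the statement proposed in [1].

**No covariant deformations of the chiral subalgebras.** *Every rotation-covariant formal deformation of $A^\pm$ is removed by a rescaling $A^\ell_m\mapsto c_\ell(t)A^\ell_m$.*

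### 4.2 The full algebra and the torus

For $F=TM$ we have $N=0$, so $H^2(\mathfrak v,\mathfrak v)=0$. This is the expected algebraic counterpart of the continuous theory [5, 6]. It shows that $\mathfrak{vect}(S^2)$ is formally rigid without the covariance and parity conditions of [1]. The same holds for the polynomial vector fields on the torus.

It follows that $hs[\lambda]$, expanded in $t=\lambda^{-2}$, does not embed in any formal deformation of $\mathfrak{vect}(S^2)$. Indeed, $s_9=0$ holds in $\mathfrak{vect}(S^2)[[t]]$. Each of its terms has nine derivatives, whereas nine distinct jet coordinates of a vector field in two variables have total order at least ten. The structure constants of $hs[\lambda]$ are polynomial in $t$ [4], so an embedding would force $s_9=0$ at $\lambda=11$, and hence in the quotient $sl_{11}$. But for matrix units, $s_9(E_{12},\dots,E_{9,10})E_{10,11}=E_{1,11}$.

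Finally, consider the chiral algebra of the torus. It is spanned by $\mathcal L_{m,n}=-z^{m+1}\bar z^n\partial_z$ on $M=(\mathbb C^*)^2$. Here $H^0(F,N)$ has the basis $\bar z^{k+1}\partial_{\bar z}$ with $k\in\mathbb Z$, and $H^1(F,N)$ has the same basis multiplied by $dz/z$. We apply (2.1) with $dz/z$, and then with the divergence for this form, in place of $\operatorname{div}$. This gives the following basis of $H^2(\mathfrak g,\mathfrak g)$:
$$(\mathcal L_{m,n},\mathcal L_{m',n'})\mapsto(n-n')\,\mathcal L_{m+m',\,n+n'+k},$$
$$(\mathcal L_{m,n},\mathcal L_{m',n'})\mapsto(nm'-mn')\,\mathcal L_{m+m',\,n+n'+k}.$$
The first series deforms the foliation. The second does not, and for $k=0$ it leads to the familiar algebras of Block type [17].

### Discussion

The foliation defining $A^+$ is infinitesimally rigid, since $H^1(F,N)=0$. Its Lie algebra nevertheless deforms. By (2.1), the first-order deformation sends $X$ to $X+t(\operatorname{div}X)\nu$, which pushes a field off the leaves in proportion to its divergence. The parameter $\nu$ carries spin one, so a covariant ansatz cannot detect it.

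The same mechanism is present in every rank. It accounts for the term $H^0(F,N)$ in (1.1), and for the extra direction of the algebroid $\mathcal E$.

## 5 Summary and conclusions

We have studied deformations of the vector fields tangent to a foliation, allowing arbitrary changes of the structure constants.

- The infinitesimal deformations are given by (1.1), and every formal deformation is a divergence-free algebra $\mathfrak g(\mathcal E,\Omega)$.
- All formal deformations of the chiral subalgebras of $\mathfrak{vect}(S^2)$ are induced from the three-parameter family (1.2). This family exists at finite values of its parameters, and its members with $\nu\neq0$ are not isomorphic to $A^\pm$.
- The covariant no-go statements of [1] hold for formal deformations. Covariance can be dropped for $\mathfrak{vect}(S^2)$, but not for $A^\pm$.

Several questions remain open here.

- We have not decided when two algebras (1.2) with nonzero $\nu$ are isomorphic. Rotations reduce the parameter to $\nu\cdot\nu$.
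- Our classification concerns polynomial fields. The bracket (1.2) also makes sense for smooth fields, but the Artin–Rees argument does not apply to them.
- Section 3.2 uses only that $J_2$ acts trivially on the coefficients and that $K$ has no nonzero invariants. It therefore also applies to densities of nonzero weight, which suggests an approach to the deformations of the generalized BMS algebra.
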